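\documentclass{appolb}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\mb{\bar\mu}
\def\ah{\hat\alpha}
\def\trc{\mathop{\rm tr}}
\def\Li{\mathop{\rm Li}\nolimits_2}
\def\sint#1{T\sum_{#1_0}\int\!\frac{d^3#1}{(2\pi)^3}\,}
\begin{document}
\title{Zweig's rule in hot QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I give counting rules for all flavour off-diagonal quark number susceptibilities of hot massless QCD. One which is odd in $2r$ chemical potentials starts at order $g^{3+3r}$, and I obtain the leading term of the four-flavour susceptibility, of order $g^9$. Next I compute a flavour mixing term in the Debye mass. It enters $\chi_{ud}$, and the difference between the phase-quenched and full pressures, at order $g^7$. It is missing from the best existing computation, and for three flavours it more than doubles the coefficient. Finally I extend both quantities to order $g^8\ln g$.
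\end{abstract}

\section{Introduction}

Fluctuations of conserved charges connect heavy-ion experiments with lattice QCD. Correlations between different flavours vanish in an ideal gas, so their measurement at high temperature \cite{ding} is a direct test of weak coupling theory. Here I work out what that theory predicts.

Take $N\ge3$ colours and $N_f$ massless flavours at temperature $T$, with chemical potentials $\mu_f$. The pressure is
\beq
 p=\frac TV\ln\int{\cal D}A\;e^{-S(A)}\prod_f\det M(\mu_f),
\eeq
where $S$ is the gauge action and $M$ the Dirac operator. The off-diagonal susceptibilities are
\beq
 \chi_{n_1\cdots n_k}=\left.
 \frac{\partial^{n_1+\cdots+n_k}\,p}{\partial\mu_1^{n_1}\cdots\partial\mu_k^{n_k}}
 \right|_{\mu=0},\qquad k\ge2,\quad n_f\ge1.
\eeq
I also label them by flavours, so that $\chi_{ud}=\chi_{11}$ and $\chi_{udss}=\chi_{112}$. By charge conjugation they vanish unless the number of odd $n_f$ is even. Call this number $2r$.

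Each quark loop has a part which is even in its chemical potential and a part which is odd. I call these even and odd loops. The odd loops build up the phase of the determinant, and dropping them gives the phase-quenched pressure, $p_{\rm PQ}$. This is even in every $\mu_f$. Hence all susceptibilities with $r>0$ are derivatives of $-\Delta p$, where
\beq
 \Delta p=p_{\rm PQ}-p .
\eeq
The same difference converts simulations which have no sign problem into the equation of state at finite density \cite{pq,gorda}.

Gupta \cite{gupta} gave diagrammatic rules for the derivatives of $p$. He estimated the quark-line disconnected terms by counting the gluons which join the loops, and compared their smallness on the lattice to Zweig's rule. That counting, taken from \cite{bir}, assigns the order $g^{2k+2r}$ to $\chi_{n_1\cdots n_k}$. Screening modifies it. Blaizot, Iancu and Rebhan found the $g^6\ln g$ term of $\chi_{ud}$ \cite{bir}. Vuorinen obtained the pressure through $g^6\ln g$, and with it $\chi_{uudd}\sim g^3$ \cite{vuorinen}. Susceptibilities have also been simulated in the dimensionally reduced theory \cite{hr,rs}. The most advanced result on the odd loops is that of Gorda, Navarrete, Paatelainen, Sandbote and Sepp\"anen \cite{gorda}. They evaluated the $g^6$ term of $\Delta p$ numerically, and obtained a $g^7$ term from the three-loop graphs of the reduced theory.

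I go beyond these results in three ways.
\begin{enumerate}
\item The counting is settled for all $r$. For $r\ge2$ the leading term lies beyond the orders computed so far. I evaluate it for $r=2$, and show that for $N=3$ it is non-zero also for $r=3$. Six flavours allow no larger $r$.
\item The $g^7$ term of \cite{gorda} is completed. For $N=N_f=3$ and small equal $\mu_f$, the coefficient of $(\alpha_s/\pi)^{7/2}T^2\mu^2$ in $\Delta p$ changes from $48.88$ to $109.00$.
\item The $g^8\ln g$ term of $\Delta p$ is found for arbitrary $N$, $N_f$ and $\mu_f/T$.
\end{enumerate}
The last two results are collected in eqs.\ (\ref{main}) and (\ref{chiud}). All statements refer to the weak coupling expansion at fixed $\mu_f/T$, organized by the standard separation of the scales $T$, $gT$ and $g^2T$ \cite{bn}.

\section{Flavour mixing}

\subsection{Counting rules}

Let $g$ be the $\overline{\rm MS}$ coupling at the scale $\Lambda$, and write
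\beq
 a=\frac{g^2}{16\pi^2},\qquad L=\ln\frac{\Lambda e^{\gamma_E}}{4\pi T},\qquad
 \mb_f=\frac{\mu_f}{\pi T},\qquad \sigma=\sum_f\mb_f .
\eeq
The colour algebra gives $d^{acd}d^{bcd}=D\delta^{ab}$ and $d^{ade}d^{bef}d^{cfd}=D'd^{abc}$. The constants which I need are
\beq
 d_A=N^2-1,\qquad D=\frac{N^2-4}N,\qquad D'=\frac{N^2-12}{2N}.
\eeq

The pressure is the sum of a hard, a soft and a magnetic part. The hard part is unresummed perturbation theory in dimensional regularization, and contains only even powers of $g$. The soft part is the sum of the vacuum graphs of a three dimensional theory of static gluons. The vertices of this theory are one-particle irreducible hard graphs, expanded in the external momenta. I compute them in the background Feynman gauge, so that they form gauge invariant operators. In terms of $\phi=A_0/\sqrt T$ the leading ones are \cite{hlp}
\beq
 {\cal L}=\frac14(F^a_{ij})^2+\frac12(D_i\phi^a)^2+\frac{m^2}2\phi^a\phi^a
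 +\frac{ih}6d^{abc}\phi^a\phi^b\phi^c .
\label{eqcd}\eeq
The squared gauge coupling is $g^2T$, and
\beq
 m^2=g^2T^2\Bigl(\frac N3+\frac{N_f}6+\frac12\sum_f\mb_f^2\Bigr),\qquad
 h=\frac{(g^2T)^{3/2}}{2\pi}\,\sigma .
\label{mh}\eeq
Throughout, $m$ means this one-loop mass, and $\ell=\ln(T/m)$.

At high orders one cannot stop at eq.\ (\ref{eqcd}). Consider a general vertex with $n\ge2$ legs and $s$ derivatives. Suppose that it comes from a hard graph with $n_L$ loops, of which $t$ are odd quark loops. Its coefficient is $g^wT^{4-n-s}$ times a function of the $\mb_f$, with $w=n-2+2n_L$. The rules are these.
\begin{enumerate}
\item An odd loop has at least three gluon legs. With one leg its colour trace vanishes, and with none or two it is even by charge conjugation. Hence $w\ge3t$.
\item Time reflection reverses $A_0$ and all the $\mu_f$. So the number of $A_0$ legs has the parity of $t$. By spatial parity, the number of $A_i$ legs has the parity of $s$.
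\item In a soft graph, lengths are of order $1/m$ and fields of order $\sqrt{mT}$. The vertex therefore has the weight $g^w(m/T)^{n/2+s-3}$. Write this as $g^{3t/2+\xi}$, which defines its excess,
\beq
 \xi=w+\frac n2+s-3-\frac{3t}2 .
\eeq
\item A soft vacuum graph is $Tm^3$ times the weights of its vertices. If it contains $t$ odd loops in all, it is of order $g^{3+3t/2+\sum\xi}$, up to logarithms.
\end{enumerate}

The excess is never negative, and the vertices with $\xi\le2$ are easily listed. Every loop graph has $w\ge n$. For $t=0$, rule 2 requires $s\ge1$ when $n=3$. For $t=1$ it requires $s$ to be even when $n=3$ and odd when $n=4$, and there is no gauge invariant operator with $n=2$. For $t=2$ an irreducible graph has $n_L\ge3$, so that $w\ge n+4$. For $t\ge3$, rule 1 gives $\xi\ge3t/2-2>2$. What remains is
\begin{center}
\begin{tabular}{ccl}
 $\xi$ & $t$ & vertex\\ \hline
 0 & 0 & kinetic terms and $m^2$ (kept in the propagators)\\
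 0 & 1 & the cubic coupling $h$\\
 1/2,\ 1 & 0 & tree level gauge vertices with three, four legs\\
 1 & 2 & a mass term $\delta m^2$ of order $g^6$\\
 2 & 0 & one-loop kinetic terms, two-loop mass\\
 2 & 1 & two-loop $h$, one-loop cubic vertices with $s=2$
\end{tabular}
\end{center}

The magnetic part starts as $T(g^2T)^3$. Odd loops affect it only through the vertices of the soft theory, at a cost of at least $g^{3/2}$ each. It therefore counts as an excess of at least 3, and plays no role below.

\subsection{Leading terms}

A susceptibility with $2r$ odd indices needs at least $2r$ odd loops. Its soft part is thus of order $g^{3+3r}$, and comes from graphs which contain only the vertex $h$. Their sum is
\beq
 p_{\rm soft}=T\sum_{r\ge0}(-1)^r\,Y_r\,h^{2r}m^{3-3r}.
\label{soft}\eeq
Here $Y_0=d_A/12\pi$. For $r=1$ there is the sunset graph, with $Y_1=d_AD/192\pi^2$, and $m^0$ is to be read as $\ell$ \cite{bir}. For $r\ge2$, $Y_r$ is the sum over connected cubic graphs with $2r$ vertices of the product of the symmetry factor, the colour factor and the integral at $m=1$. One-particle reducible graphs vanish by colour, and all the others converge.

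Now differentiate. Each flavour with odd $n_f$ must take one power of $\mu_f$ from $h^{2r}$, and all other powers come from $m^2$. With $e_f=\lfloor n_f/2\rfloor$ and $e=\sum_fe_f$, this gives
\beq
 \chi_{n_1\cdots n_k}\simeq(2r)!\,Y_r\,T\left(-\frac{g^6T}{4\pi^4}\right)^{\!r}
 \prod_f\frac{n_f!}{e_f!}\;
 \left(\frac{g^2}{2\pi^2}\frac\partial{\partial m^2}\right)^{\!e}m^{3-3r}.
\label{zweig}\eeq
The hard part is of order $g^{2k+2r}$, which is the counting used in \cite{gupta}. It is smaller by $g^{2k-r-3}$. Since $k\ge\max(2,2r)$, it competes only when $k=2$ and $r=1$. In every other case eq.\ (\ref{zweig}) is the complete leading term. The exception includes $\chi_{ud}$, where the logarithm dominates. For $e>0$ the competing hard term does not depend on $N_f$, whereas eq.\ (\ref{zweig}) varies as $(2N+N_f)^{-e}$. They can cancel for at most one $N_f$.

The cases $r=0$ and 1 are contained in \cite{vuorinen}. For $r=2$ there are two graphs, a ring of two bubbles and the tetrahedron, and
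\beq
 Y_2=\frac{d_AD}{(4\pi)^3}\left(\frac{D\,I_{\rm ring}}{16}+\frac{D'I_{\rm tet}}{24}\right).
\eeq
Rajantie's evaluation of these integrals \cite{rajantie} gives
\beq
 I_{\rm ring}=\frac{\pi^2}{24}+\frac12\Li\Bigl(-\frac13\Bigr)-\frac23\ln\frac43=0.06493,
 \qquad I_{\rm tet}=0.02174 .
\eeq
Hence $Y_2>0$ for all $N\ge3$, and
\beq
 \chi_{udsc}\simeq\frac{d_AD}{1024\pi^{11}}
 \left(\frac32D\,I_{\rm ring}+D'I_{\rm tet}\right)\frac{g^{12}T^3}{m^3}.
\label{udsc}\eeq

For $r=3$ I take $N=3$, so that $D=5/3$ and $D'=-1/2$. There are five graphs, with the following factors.
\begin{center}
\begin{tabular}{lcc}
 graph & symmetry & colour$/d_AD$\\ \hline
 ring of three bubbles & 1/48 & $D^2$\\
 ladder with a bubble at each end & 1/16 & $D^2$\\
 tetrahedron with a bubble & 1/8 & $DD'$\\
 prism & 1/12 & $D'^2$\\
 non-planar & 1/72 & 4/9
\end{tabular}
\end{center}
The last entry follows from the $SU(3)$ identity which equates the sum of $d^{abe}d^{cde}$ over the three pairings of $abcd$ to one third of the same sum of $\delta^{ab}\delta^{cd}$. Applied to one line, it gives $(D'+2D)/3-2D'^2=4/9$.

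All five integrals are positive, so only the third graph gives a negative term. Let $G(p)=1/(p^2+m^2)$. The second and third integrals are obtained by integrating the self-energies
\beq
 \int_{k_1+k_2+k_3=p}G(k_1)G(k_2)G(k_3)\times
 \begin{cases}G(k_1+k_2)^2,\\ G(k_1+k_2)\,G(k_2+k_3),\end{cases}
\eeq
against the same positive function of $p$. By the Cauchy-Schwarz inequality the lower one cannot exceed the upper. Since $D/16+D'/8=1/24$, the sum of the two graphs is positive, and so $Y_3>0$.

The derivatives in eq.\ (\ref{zweig}) never vanish. Apart from the exception already noted, this equation therefore fixes the order and the sign of every off-diagonal susceptibility of three-colour QCD with up to six flavours.

\section{Screening}

I turn to the corrections for two odd loops. The table of vertices shows two ways of obtaining a total excess of 1, and hence a term of order $g^7$.

One way is to add a magnetic gluon to the sunset. This replaces $\ell$ by $\ell+\kappa Ng^2T/4\pi m$, with $\kappa=3.99065$. These graphs make up the whole of the $g^7$ term of \cite{gorda}, and I agree with their value \cite{note}.

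The other way is to insert $\delta m^2$ into the one-loop pressure $Td_Am^3/12\pi$, which gives
\beq
 \delta p=\frac{d_A}{8\pi}\,Tm\,\delta m^2 .
\label{dp}\eeq
In the four-loop graph with two quark triangles, this is the effect of screening one of the three gluons while the other two are hard. It has no counterpart in $p_{\rm PQ}$. It is not contained in the unresummed four-loop graph, which is strictly of order $g^6$, nor in any graph built from eqs.\ (\ref{eqcd}, \ref{mh}).

\subsection{The mixing mass}

At order $g^6$, two odd loops have exactly three gluon legs each, and there are no other vertices. If both external legs sit on one loop, then the other loop is a tadpole and vanishes by colour. So each loop carries one external $A_0$, and two gluons join them.

An odd triangle is $g^3d^{abc}/4$ times the triangle of an abelian theory with unit charge. In that theory a constant $A_0$ merely shifts $\mu$. Let $\Pi_{\alpha\beta}(Q;\mu)$ be the abelian one-loop self-energy, and let a prime on it denote $\partial/\partial\mu$. In a constant background $\nu=igA_0$, the odd loops then change the gluon self-energy by
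\beq
 \delta\Pi^{ab}_{\alpha\beta}(Q)=\frac{g^2}4d^{abc}\nu^c\sum_f\Pi'_{\alpha\beta}(Q;\mu_f).
\label{dpi}\eeq
The second order term of the gluon determinant adds to the potential the sum-integral of $-\frac14\trc(\delta\Pi)^2/Q^4$. Equating this to $\frac12\delta m^2A_0^cA_0^c$ gives
\begin{align}
 \delta m^2&=\frac{g^6D}{32}\sum_{f,f'}W(\mu_f,\mu_{f'}),\label{dmw}\\
 W(\mu_1,\mu_2)&=\sint Q
 \frac{\Pi'_{\alpha\beta}(Q;\mu_1)\,\Pi'_{\alpha\beta}(Q;\mu_2)}{Q^4}.
\end{align}
Since $\Pi$ is transverse, this does not depend on the gauge.

\subsection{The sum-integral}

The three-loop quantity $W$ can be reduced to one integral by going to position space, a device due to Arnold and Zhai \cite{az}. Write $Q=(Q_0,{\bf q})$, and $K_0=\omega-i\mu$ with $\omega$ a fermionic Matsubara frequency. The Dirac trace gives
\beq
 \Pi_{\alpha\alpha}=-8F+4Q^2B,\qquad \Pi_{00}=-4F+2q^2B+2C,
\label{trace}\eeq
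where
\begin{align}
 F&=\sint K\frac1{K^2}=-\frac{T^2}{24}-\frac{\mu^2}{8\pi^2},\label{tad}\\
 \{B,C\}&=\sint K\frac{\{1,\,(2K_0+Q_0)^2\}}{K^2(K+Q)^2}.
\end{align}
At fixed $K_0$ the spatial integral of the two propagators is $\frac1{4\pi}\int_0^\infty dx\,j_0(qx)e^{-Ex}$. Here $j_l$ is a spherical Bessel function, and $E$ is the sum of the two frequencies, each taken with the sign which makes its real part positive.

Take $Q_0\ge0$. When $\omega$ and $\omega+Q_0$ have the same sign, $E^2=(2K_0+Q_0)^2$. The sum of $Te^{-Ex}$ over these frequencies is $Te^{-Q_0x}\cos(2\mu x)/\sinh(2\pi Tx)$. The other $Q_0/2\pi T$ frequencies have $E=Q_0$. They depend on $\mu$ only through $T\sum(2K_0+Q_0)^2={\rm const}-2\mu^2Q_0/\pi$. Now define
\beq
 u(x)=u_\infty-2T\frac{\sin2\mu x}{\sinh2\pi Tx},\qquad u_\infty=\frac{2\mu}\pi,\qquad
 v(x)=x\,(u-u_\infty)\,e^{-Q_0x}.
\eeq
Then $F'=-u_\infty/8\pi$, and
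\beq
 B'=\int_0^\infty\!\frac{dx}{4\pi}\,j_0(qx)\,v,\qquad
 C'=\int_0^\infty\!\frac{dx}{4\pi}\,j_0(qx)
 \left[\partial_x^2v-2u_\infty Q_0e^{-Q_0x}\right].
\label{bc}\eeq
Both integrals converge. On dimensional grounds, the only term which the regulator could leave behind is a constant multiple of $\mu$ in $C'$. There is none, because dimensional regularization gives $C=-2F$ at $Q=0$, and eq.\ (\ref{bc}) agrees with this.

Integrate $C'$ by parts twice, using $v(0)=0$ and $\partial_xv(0)=-u_\infty$. Then use $j_0''(y)+j_0(y)=2j_1(y)/y$, along with
\[
 1-Q_0\!\int_0^\infty\!\!dx\,j_0e^{-Q_0x}=q\!\int_0^\infty\!\!dx\,j_1e^{-Q_0x},\qquad
 \int_0^\infty\!\!dx\,x\,j_0e^{-Q_0x}=\frac1{Q^2}.
\]
The terms in eq.\ (\ref{trace}) combine into
\beq
 \Pi'_{00}=\frac q\pi\int_0^\infty\!\!dx\,j_1(qx)\,u\,e^{-|Q_0|x},\qquad
 \Pi'_{\alpha\alpha}=Q^2U_0,
\label{pi00}\eeq
where $U_l=\frac1\pi\int_0^\infty dx\,x\,j_l(qx)\,u\,e^{-|Q_0|x}$.

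Since $j_1(y)/y=(j_0+j_2)/3$, the longitudinal eigenvalue of $\Pi'/Q^2$ is $\Pi'_{00}/q^2=(U_0+U_2)/3$. The two transverse eigenvalues are then $(2U_0-U_2)/6$. Mark the second loop by a tilde. The cross terms cancel in the integrand of $W$, which becomes $U_0\tilde U_0/3+U_2\tilde U_2/6$. Parseval's relation gives, for either $l$,
\beq
 \int_0^\infty dq\,q^2\,U_l\tilde U_l=\frac1{2\pi}\int_0^\infty dx\,u\tilde u\,e^{-2|Q_0|x}.
\eeq
For $Q_0=0$, the term $u_\infty\tilde u_\infty$ is a pure power $1/q^4$ in momentum space, and is dropped in dimensional regularization. Its screened version is already counted in the sunset. The rest converges. The sum over $Q_0$ produces $\coth2\pi Tx$, and with $y=2\pi Tx$ I find $W=T^2J/4\pi^4$, where
\beq
 J(\mb_1,\mb_2)=\int_0^\infty\!\!dy\left[\coth y
 \Bigl(\mb_1-\frac{\sin\mb_1y}{\sinh y}\Bigr)
 \Bigl(\mb_2-\frac{\sin\mb_2y}{\sinh y}\Bigr)-\mb_1\mb_2\right].
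\label{J}\eeq
The mixing mass is therefore
\beq
 \delta m^2=\frac{D\,g^6T^2}{128\pi^4}\,{\cal J},\qquad
 {\cal J}=\sum_{f,f'}J(\mb_f,\mb_{f'}).
\label{dm}\eeq

At small chemical potentials the integrand is $\mb_1\mb_2$ times the derivative of
\[
 2\ln(1+\cosh y)-y-y\coth y+\frac{2y}{\sinh y}-\frac{y^2}{2\sinh^2y}.
\]
This function runs from $2\ln2+1/2$ to $-2\ln2$, so that
\beq
 J=-\frac12(1+8\ln2)\,\mb_1\mb_2+{\cal O}(\mb^4).
\label{j}\eeq

There are two checks. First, the hard three-loop pressure contains the ring graph with two quark loops, and $W$ is its mixed derivative, up to a factor. Eq.\ (\ref{j}) thus implies that the hard $g^4$ term of $\chi_{uudd}$ is $-d_Ag^4(1+8\ln2)/64\pi^6$. Expanding the Hurwitz zeta functions in the double flavour sum of the coefficient $\alpha_{E3}$ of \cite{vuorinen} gives exactly this number. Second, in QED the static self-energy at zero momentum is $e^2\partial^2p/\partial\mu^2$ \cite{qed}. Applied to the ring graph, this yields a term $\frac12e^6\sum W$. It agrees with eq.\ (\ref{dmw}) at the abelian values $g^2=2e^2$ and $D=2$.

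\section{The next logarithm}

Terms of order $g^8$ in $\Delta p$ have two odd loops and a total excess of 2, since four odd loops first appear at order $g^9$. The hard five-loop graphs contain no $\ln g$. A soft graph contains $\ln m$ only if it is divergent, and the hard part then completes this to $\ell$. The table of vertices leaves three classes of graphs.

The first class consists of four-loop graphs with two vertices $h$, and gauge vertices. Their sum is proportional to $h^2(g^2T)^2/m^2$, and is finite. Indeed, counterterms are polynomial in the parameters, so there is no overall divergence. The only possible subdivergence is a mass counterterm proportional to $(g^2T)^2$, and its coefficient vanishes for an adjoint scalar \cite{klrs}. There is no infrared logarithm either, since the magnetic part has a larger excess.

The second class has $\delta m^2$ inserted into the two-loop soft pressure. The logarithmic part of that pressure is $-d_ANaT^2m^2\ell$ \cite{bn}. This class therefore gives
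\beq
 \delta p=-d_AN\,aT^2\,\delta m^2\,\ell .
\label{dplog}\eeq

The third class is the sunset with one vertex of excess 2. The two-loop mass only shifts the argument of $\ell$, and gives no logarithm. The other vertices amount to a change in $h$, which I now find.

Consider the potential in a constant diagonal background with eigenvalues $\nu_i$. For each flavour the one-loop term is $-\sum_i[(\mu+\nu_i)^2T^2/6+(\mu+\nu_i)^4/12\pi^2]$. The hard two-loop term factorizes \cite{kps} into
\beq
 g^2\sum_{i,j}\Bigl(1-\frac{\delta_{ij}}N\Bigr)
 \left[F_iF_j-\Bigl(\frac{T^2}{12}-\frac{(\nu_i-\nu_j)^2}{8\pi^2}\Bigr)(F_i+F_j)\right],
\label{v2}\eeq
where $F_i$ is eq.\ (\ref{tad}) evaluated at $\mu+\nu_i$. Since $\sum_i\nu_i=0$, the part of the potential which is odd in $\mu$ is
\beq
 -\frac\mu{3\pi^2}\left[1+3a\Bigl(N+\frac1N\Bigr)\right]\trc\nu^3 .
\label{vodd}\eeq
In the same gauge the kinetic term of $A_0$ has the coefficient $1-az$, where \cite{ls,vuorinen}
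\begin{align}
 z&=\frac N3(22L-1)-\frac23\sum_f\left[2L-1-\Psi(\mb_f)\right],\label{z}\\
 \Psi(\mb)&=2\gamma_E+2\,{\rm Re}\,\psi\Bigl(\frac{1+i\mb}2\Bigr)
 =-4\ln2+\frac72\zeta(3)\,\mb^2+\cdots,
\end{align}
and $\psi$ is the digamma function. Rescaling the field multiplies $h$ by $1+3az/2$.

As a check, the squared three dimensional gauge coupling is $g^2T[1+az+2a(N-N_f)/3]$ \cite{vuorinen}. In units of this coupling, $h$ is corrected by the factor $1+a(2N+3/N+N_f)$. For $N=3$ this is the known two-loop value $1+a(7+N_f)$ \cite{hlp,hr}.

There remain the cubic operators with two derivatives, $\trc\nu F_{ij}^2$ and $\trc\nu(D_iA_0)^2$. The first has only one $A_0$ leg, and cannot form a sunset with $h$. The coefficient of the second follows from eq.\ (\ref{dpi}). Using $\Psi'(\mb)=2\int_0^\infty dy\,y\sin(\mb y)/\sinh y$, the static limit of eq.\ (\ref{pi00}) is
\beq
 \Pi'_{00}=\frac{2T\mb}\pi-\frac{\Psi'(\mb)}{12\pi^3T}\,q^2+{\cal O}(q^4).
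\eeq
Each flavour therefore adds to the four dimensional Lagrangian
\beq
 \frac{g^2T}{3\pi}\left[\mb\,\trc\nu A_0^2
 -\frac{\Psi'(\mb)}{8\pi^2T^2}\,\trc\nu(D_iA_0)^2\right].
\eeq
Symmetrized over the three legs, the derivatives give the factor
\beq
 \frac16(p_1^2+p_2^2+p_3^2)=-\frac{m^2}2+\frac16\sum_i(p_i^2+m^2).
\eeq
Each term of the last sum cancels a propagator of the sunset, and leaves a finite product of one-loop integrals. Only $-m^2/2$ multiplies the logarithm. In all, the third class replaces $\sigma$ in the coefficient of $\ell$ by
\beq
 \sigma\left[1+3a\Bigl(N+\frac1N+\frac z2\Bigr)\right]
 +\frac{m^2}{16\pi^2T^2}\sum_f\Psi'(\mb_f).
\label{sigma}\eeq

\section{Tests of weak coupling}

Adding eqs.\ (\ref{dp}) and (\ref{dplog}) to the corrected sunset, I obtain
\begin{multline}
 \Delta p=\frac{d_AD\,g^6T^4}{768\pi^4}\Biggl\{\sigma^2\ell+c
 +\kappa\sigma^2\frac{Ng^2T}{4\pi m}-\frac{3m}{4\pi T}\,{\cal J}\\
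 +a\ell\Biggl[\sigma^2\Bigl(6N+\frac6N+3z\Bigr)
 +\frac{2\sigma m^2}{g^2T^2}\sum_f\Psi'(\mb_f)+6N{\cal J}\Biggr]
 +{\cal O}(g^2)\Biggr\}.
\label{main}\end{multline}
The last term of the first line and the whole of the second are new. The function $c$ comes from the hard four-loop graph and the constant part of the sunset. It is a sum over pairs of flavours and does not depend on $g$. It was evaluated numerically for equal $\mu_f$ in \cite{gorda}, and I do not recompute it.

Put $\ah=\alpha_s/\pi$. For $N=N_f=3$ and equal $\mu_f$, the coefficient of $\ah^{7/2}$, called $c_3$ in \cite{gorda}, becomes
\beq
 c_3=\frac{48.875\,T^2\mu^2}{\sqrt{1+\mb^2}}
 -\frac{15\sqrt6}2\,\pi^2T^4\sqrt{1+\mb^2}\;J(\mb,\mb).
\eeq
The first term is the value given there. The second tends to $60.121\,T^2\mu^2$ at small $\mu$.

Differentiating eq.\ (\ref{main}) gives
\begin{multline}
 \chi_{ud}=-\frac{d_AD\,g^6T^2}{384\pi^6}\Bigl\{(1+ab)\,\ell+c_0
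 +\kappa\frac{Ng^2T}{4\pi m}\\
 +\frac38(1+8\ln2)\frac m{\pi T}+{\cal O}(g^2)\Bigr\}.
\label{chiud}\end{multline}
Here $c_0$ is the limit of $c/\sigma^2$ at small $\mu_f$, a pure number independent of $N$ and $N_f$, and
\begin{multline}
 b=(22N-4N_f)L+2N+\frac6N+2N_f\\
 -8(3N+N_f)\ln2+\frac73\zeta(3)(2N+N_f).
\end{multline}
The term in $L$ cancels the running of $g^6$, as it must. Several consequences follow for three colours.
\begin{enumerate}
\item For $N_f=3$,
\begin{multline}
 \frac{\chi_{ud}}{T^2}=-\frac{20}9\ah^3\Bigl\{\bigl[1+(13.5L-6.825)\,\ah\bigr]\ell+c_0\\
 +(4.888+6.012)\sqrt{\ah}+{\cal O}(\ah)\Bigr\}.
\end{multline}
The number 6.012 comes from the mixing mass. The matching used in \cite{hr} does not contain $\delta m^2$, so this term should also be added when such simulations are converted into $\chi_{ud}$.

\item The function $c$ drops out of any susceptibility with three or more flavours. The simplest is
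\begin{multline}
 \chi_{udss}=\frac{d_AD\,g^8T^2}{768\pi^8m^2}\Bigl\{1+\kappa\frac{Ng^2T}{4\pi m}
 -\frac38(1+8\ln2)\frac m{\pi T}\\
 -\frac72\zeta(3)\Bigl(\frac m{\pi T}\Bigr)^2\ell+{\cal O}(g^2)\Bigr\}.
\end{multline}
This is known through $g^8\ln g$ with no undetermined constant. For $N_f=3$ the mixing mass reverses the sign of the first correction, from $4.888\sqrt{\ah}$ to $-1.125\sqrt{\ah}$.

\item For $N_f=4$, eq.\ (\ref{udsc}) gives $\chi_{udsc}\simeq0.0475\,\ah^{9/2}$, whereas counting gluons suggests $\ah^6$.

\item Each power of the phase $\theta$ of the determinant is one odd loop. By eq.\ (\ref{soft}), the cumulants of $\theta$ in the phase-quenched ensemble are $(2r)!\,VY_rh^{2r}m^{3-3r}$ at leading order. The fourth and sixth are positive when $\sigma\ne0$. Departures from a Gaussian distribution, found at strong coupling in \cite{gms}, thus persist at arbitrarily high temperature.
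\end{enumerate}

These expansions are asymptotic. For $N_f=3$ and $\alpha_s=0.25$ one has $m/\pi T\approx0.7$, so the corrections are not small at a few times $T_c$. The non-logarithmic term of order $g^8$, which needs five-loop hard graphs, remains unknown. A quantitative comparison with the lattice will need high temperatures, and $\chi_{udss}$ is the natural quantity with which to begin.

\begin{thebibliography}{99}
\bibitem{note}
 Let $\beta=\arctan(p/2m)/4\pi p$ and $\beta_0=\arctan(p/m)/4\pi p$ be the bubbles with two and one massive lines. In Feynman gauge the self-energy and exchange corrections to the sunset reduce to
 \begin{multline*}
 \frac\kappa{(4\pi)^3m}=3\int_p\beta\left[2\beta_0G+\Bigl(\frac m{4\pi}-4m^2\beta_0\Bigr)G^2\right]\\
 +\frac32\int_p\left[4\beta\beta_0G-\beta^2G-\frac{2\beta^2}{p^2}\right]-3m^2I_0 .
 \end{multline*}
 Here $I_0=\frac13\ln(9/8)/(4\pi m)^3$ is the tetrahedron with one massless line \cite{rajantie}. This gives
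 $\kappa=\frac32+\frac38\pi^2+2\ln\frac34-3\Li(\frac13)-\frac32\Li(-\frac13)$, and $10\sqrt{3/2}\,\kappa=48.875$ is the number in \cite{gorda}.
\end{thebibliography}

\end{document}
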